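# Short Proofs for Permissive Controller Synthesis in Probabilistic Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A permissive controller for a stochastic game offers a set of actions in each state. It must guarantee a bound on expected reward whichever of them are taken, and it pays a penalty for those it withholds. Dräger, Forejt, Kwiatkowska, Parker and Ujma showed that finding such a controller with small penalty is NP-hard, and that the problem is in NP for deterministic controllers and in PSPACE for randomised ones. They also encoded the deterministic case as a mixed integer linear program. We give short, self-contained proofs of these results. A single reduction, without probabilistic transitions, gives every case of NP-hardness. A single extremal argument gives the upper bounds, the correctness of the encoding and the structure of randomised controllers. We also show that the published encoding for dynamic penalties needs a small repair, and prove the repaired version correct.

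## 1. Introduction

Controller synthesis for a probabilistic system usually produces a strategy, which prescribes one action at a time. If that action becomes unavailable, the strategy gives no further guidance. A *multi-strategy* offers a choice of actions instead, and guarantees the specification however the choice is made.

Dräger et al. [7] developed this approach for stochastic two-player games. Each withheld action carries a penalty. Penalties are either summed over the states (*static*) or accumulated in expectation along a play (*dynamic*). Their main result has two parts:

- **Complexity.** For either type of penalty, synthesis is NP-hard for both deterministic and randomised multi-strategies. It is in NP for the former and in PSPACE for the latter [7, Theorems 3.11 and 3.12].
- **Exact synthesis.** Optimal deterministic multi-strategies are computed by mixed integer linear programming (MILP) [7, Theorems 4.2 and 4.3].

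In this paper, we give simpler proofs of both parts.

The original hardness proof uses two constructions. The one for randomised multi-strategies with static penalties involves loops, exponentially small probabilities and rounding estimates. We use one chain of states for all four variants, and its analysis comes down to the inequality $2pq\le p+q$.

In the other results, the difficulty is that loops without reward give the Bellman equations spurious solutions. This is handled in [7] by a different argument each time: an auxiliary game with an inductively constructed path, a calculation with return probabilities, and repeated use of the theory of negative Markov decision processes (MDPs). We handle it once, in Lemma 3.5, by inspecting a single extremal state. Correctness of the MILP then amounts to reading its constraints. The same lemma shows that two sets of actions per state suffice, and the upper bounds follow without passing through the MILP or a transformed game. The approximation results [7, Theorems 4.6 and 4.7] become corollaries.

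Two details of the MILP results in [7] need correction. Penalties should be scaled to integers, and in the dynamic encoding one equality must become an inequality. Examples 4.3 and 4.4 show that the printed versions can otherwise miss the optimum.

### 1.1. Related Work

Permissive strategies for non-stochastic games go back to Bernet et al. [2], and penalties to Bouyer et al. [3]. The encodings of [7] have been adapted to multiple objectives [6] and to interval MDPs [9]. The proof in [9] is short, but assumes that non-target end components have been removed, while [6] assumes that every strategy terminates almost surely. Both therefore exclude the loops that cause the difficulty here.

Several of our ingredients are known. Ranking constraints in an MILP come from Wimmer et al. [15] and are used in [7]. Chatterjee et al. [5] certify lower bounds in MDPs by Bellman inequalities together with ranking functions. Lemma 3.5 is a certificate of this kind, in a form that survives reweighting of a multi-strategy. Its proof refines the usual maximum principle for Bellman equations [1, Chapter 10]. Our escaping sets play the role of the "progressing" sets of [7], where the planar view of rewards and penalties also appears. The double sum in Lemma 3.6 is the classical decomposition of a centred distribution into two-point ones, familiar from Skorokhod embedding [10].

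Our hardness gadget, including its estimate for dynamic penalties, is adapted from the square-root-sum reduction in [7, Appendix A.3]. We observe that it can also force integrality, much as quadratic constraints do in [13]. Subset Sum has been used for deterministic strategies in multi-objective MDPs [8].

## 2. Preliminaries

### 2.1. Stochastic Games

A *stochastic game* has a finite state set $S$, partitioned into controller states $S_\Diamond$ and environment states $S_\Box$, and an initial state $\bar s$. Each state $s$ has a finite non-empty set $A(s)$ of actions. Each $a\in A(s)$ has a rational distribution $\delta(s,a)$ on $S$, whose support consists of the *successors* of $(s,a)$.

A *strategy* assigns a distribution on $A(s)$ to each state $s$ of one player. As in [7], strategies are memoryless. We write $\sigma$ for controller strategies and $\pi$ for environment strategies. Vectors are compared coordinatewise, and $\mu\cdot x=\sum_t\mu(t)x_t$, with $0\cdot\infty=0$.

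### 2.2. Properties and Rewards

Each state-action pair has a rational reward $r(s,a)\ge0$. Following [7], we assume that the expected total reward is finite from every state under all strategies. A *property* requires the expected total reward from $\bar s$ to be at least $b$, or to be at most $b$. This includes reachability: let every action of a target state earn 1 and lead to a sink. We put
$$Q_x(s,a)=r(s,a)+\delta(s,a)\cdot x .$$

Besides elementary facts on finite Markov chains, we use three results:

- Subset Sum is NP-hard [11].
- Solvability of a system of strict and non-strict rational linear inequalities is decidable in polynomial time [14].
- Truth of existential sentences over $(\mathbb R,+,\cdot,\le)$ is decidable in polynomial space [4].

## 3. Permissive Controller Synthesis

### 3.1. Multi-Strategies and Penalties

The definitions in this subsection are those of [7].

**Definition 3.1 (Multi-strategy).** A *multi-strategy* $\theta$ assigns to each $s\in S_\Diamond$ a distribution $\theta(s)$ on the non-empty subsets of $A(s)$. It is *deterministic* if each $\theta(s)$ is concentrated on one set. A strategy $\sigma$ *complies* with $\theta$ if $\sigma(s)=\sum_B\theta(s)(B)\,d_{s,B}$ for some distributions $d_{s,B}$ on $B$. We call $\theta$ *sound* if the property holds for every compliant $\sigma$ and every $\pi$.

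Each action at a controller state has a rational penalty $\psi(s,a)\ge0$. To treat all states alike, at $s\in S_\Box$ we let $\theta(s)$ be concentrated on $A(s)$ and put $\psi(s,a)=0$. Define
$$\kappa_s(B)=\sum_{a\in A(s)\setminus B}\psi(s,a),\qquad \ell_s=\sum_B\theta(s)(B)\,\kappa_s(B).$$
The *static penalty* of $\theta$ is $\sum_s\ell_s$. The *dynamic penalty* is the supremum, over compliant $\sigma$ and all $\pi$, of the expected sum of $\ell$ along a play from $\bar s$. It may be infinite.

**Definition 3.2 (Permissive controller synthesis).** Fix a class of multi-strategies (deterministic or randomised) and a type of penalty. Given a game, a property, $\psi$ and a rational $c$, decide whether the class contains a sound multi-strategy with penalty at most $c$.

### 3.2. Certificates for Soundness

Fix $\theta$. Let $v_s$ and $w_s$ be the infimum and supremum of the expected total reward from $s$, over compliant $\sigma$ and all $\pi$. Let $u_s$ be the dynamic penalty from $s$. The corresponding Bellman operators are
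$$\begin{aligned}
F_\theta(x)_s&=\sum_B\theta(s)(B)\min_{a\in B}Q_x(s,a),\\
H_\theta(x)_s&=\sum_B\theta(s)(B)\max_{a\in B}Q_x(s,a),\\
D_\theta(x)_s&=\sum_B\theta(s)(B)\Big(\kappa_s(B)+\max_{a\in B}\delta(s,a)\cdot x\Big).
\end{aligned}$$
We drop the subscript $\theta$ when it is clear. A *selector* picks one action from each set in the support of each $\theta(s)$, and so determines a compliant pair $(\sigma,\pi)$.

The next lemma is textbook MDP theory [12, Chapter 7]. We include a proof for completeness.

**Lemma 3.3.** *The vectors $v,w,u$ are the limits of $F^n(0),H^n(0),D^n(0)$, and each is attained by a selector. Hence each is a fixed point of its operator, and lies below every $x\in[0,\infty]^S$ that the operator does not increase.*

*Proof.* The operators are monotone and commute with increasing limits, so the limits have the last two properties. A compliant pair earns $\lim L^n(0)$, where its one-step map $L$ satisfies $F\le L\le H$. Its reward thus lies between the first two limits.

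A selector that is minimising at $x=\lim F^n(0)$ has $L(x)=x$, so it earns at most $x$.

For $0<\lambda<1$, the contraction $x\mapsto H(\lambda x)$ has a fixed point $x^\lambda\ge\lambda^nH^n(0)$. A selector that is maximising at $\lambda x^\lambda$ has discounted reward $x^\lambda$, so it earns at least that much. One of the finitely many selectors occurs for $\lambda$ arbitrarily close to 1, and it earns at least $H^n(0)$ for all $n$. This argument does not use finiteness, so it applies to $D$, which is $H$ for the rewards $\ell$. ∎

Upper bounds on $w$ and $u$ can therefore be checked by one Bellman inequality. Lower bounds on $v$ need an additional condition.

**Definition 3.4 (Certificate).** Let $x,\gamma\in\mathbb R^S$. An action $a\in A(s)$ *escapes* if $r(s,a)>0$, or if it has a successor $t$ with $x_t>x_s$ or $\gamma_t<\gamma_s$. A set escapes if all its actions do. The pair $(x,\gamma)$ is a *certificate* for $\theta$ if $x\le F_\theta(x)$ and, whenever $x_s>0$, the support of $\theta(s)$ contains an escaping set.

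**Lemma 3.5.**

(a) *If $(x,\gamma)$ is a certificate for $\theta$, then $x\le v$.*

(b) *There is $\gamma\in\mathbb N^S$ such that, whenever $v_s>0$, the support of $\theta(s)$ contains a set in which every action has positive reward or a successor $t$ with $\gamma_t<\gamma_s$. In particular, $(v,\gamma)$ is a certificate.*

*Proof.* (a) Suppose that $\Delta=\max_s(x_s-v_s)>0$. Among the states attaining $\Delta$, keep those with least $v_s$, and among these choose $s$ with least $\gamma_s$. Note that $x_s>0$.

In each set $B$ in the support of $\theta(s)$, pick $a_B$ minimising $Q_v(s,\cdot)$. Let $\rho$ and $\mu$ be the $\theta(s)$-averages of $r(s,a_B)$ and $\delta(s,a_B)$. Then
$$v_s=\rho+\mu\cdot v,\qquad x_s\le\rho+\mu\cdot x .$$
Subtracting gives $\Delta\le\mu\cdot(x-v)$. So every $t$ in the support of $\mu$ attains $\Delta$, and hence has $v_t\ge v_s$. The equation for $v_s$ now forces $\rho=0$ and $v_t=v_s$ for all these $t$. Thus $x_t=x_s$ and $\gamma_t\ge\gamma_s$. No $a_B$ escapes, which is a contradiction.

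(b) Let $\gamma_s$ be the least $n$ with $F^n(0)_s>0$, or 0 if $v_s=0$. If $v_s>0$ and $n=\gamma_s$, then some $B$ in the support has $r(s,a)+\delta(s,a)\cdot F^{n-1}(0)>0$ for all $a\in B$. This $B$ is as required. ∎

A reader interested only in the deterministic encodings can now go to Section 4.

### 3.3. Two Sets per State

A randomised multi-strategy may use exponentially many sets in one state. To discard all but two while keeping an escaping one, we use a fact about the plane.

**Lemma 3.6.** *Let finitely many points $(R_B,P_B)$ have average $(0,0)$ under positive weights $\mu_B$. Suppose that at least one point is marked, and that all points with $R_B>0$ are marked. Then there are a marked $B$ with $R_B\ge0$, an index $C$ and $p\in(0,1)$ such that*
$$pR_B+(1-p)R_C\ \ge\ 0\ \ge\ pP_B+(1-p)P_C .$$

*Proof.* Either some $R_B$ is positive or all vanish, so there is a marked $B$ with $R_B\ge0$. If some $C$ has $R_C=0$ and $P_C<0$, take this pair with $p$ small.

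Otherwise $P_C\ge0$ whenever $R_C=0$. If all the $R_C$ vanish, then so do all the $P_C$, and $C=B$ works. If not, let $m=\sum_{R_B>0}\mu_BR_B=-\sum_{R_C<0}\mu_CR_C>0$. Then
$$\sum_{R_B>0>R_C}\mu_B\mu_C\,(R_BP_C-R_CP_B)=m\sum_{R_C\ne0}\mu_CP_C\le0 .$$
Take a pair $B,C$ whose term is non-positive, and put $p=-R_C/(R_B-R_C)$. ∎

**Theorem 3.7.** *For either type of penalty and any sound $\theta$, there is a sound $\theta'$ of no greater penalty that, in each $s\in S_\Diamond$, picks a set $B_s$ with probability $p_s\in(0,1)$ and a set $C_s$ otherwise (possibly $C_s=B_s$). Moreover, $\theta'$ stays sound if we increase any $p_s$ or replace any $C_s$ by $B_s\cup C_s$.*

*Proof.* First let the property be a lower bound, and take the certificate $(v,\gamma)$ of Lemma 3.5(b). For $s\in S_\Diamond$ and $B$ in the support of $\theta(s)$, put
$$R_B=\min_{a\in B}Q_v(s,a)-v_s,\qquad
P_B=\begin{cases}\kappa_s(B)-\ell_s&\text{(static)},\\ \kappa_s(B)+\max_{a\in B}\delta(s,a)\cdot u-u_s&\text{(dynamic)}.\end{cases}$$
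In the dynamic case with $u_s=\infty$, put $P_B=0$ instead. Both quantities have mean zero under $\theta(s)$.

Mark the escaping sets, or all sets if $v_s=0$. If $R_B>0$, each action of $B$ has positive reward or a successor of larger value, so $B$ is marked. Lemma 3.6 therefore supplies $B_s,C_s,p_s$, and we use these in all controller states at once.

The inequality for $R$ says that $v\le F_{\theta'}(v)$. Since $B_s$ is marked, $(v,\gamma)$ is a certificate for $\theta'$, so $\theta'$ is sound. The inequality for $P$ says that no $\ell_s$ increases (static), or that $D_{\theta'}(u)\le u$ (dynamic). In either case the penalty does not increase.

For an upper bound property, use $R_B=w_s-\max_{a\in B}Q_w(s,a)$ and mark all sets. Then $H_{\theta'}(w)\le w$, which gives soundness by Lemma 3.3.

Finally, the formulas for $R$ give $R_{B_s\cup C_s}=\min(R_{B_s},R_{C_s})$. As $R_{B_s}\ge0$, both modifications preserve the inequality for $R$ and keep $B_s$ in the support. ∎

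### 3.4. Complexity

We start with the lower bound.

**Theorem 3.8.** *Permissive controller synthesis is NP-hard in all four cases: deterministic or randomised multi-strategies, with static or dynamic penalties.*

*Proof.* Subset Sum asks whether some of the positive integers $k_1,\dots,k_n$ add up to $W$. Take controller states $s_1,t_1,\dots,s_n,t_n,s_{n+1}$, starting at $s_1$, with transitions
$$s_i\xrightarrow{\ \mathit{go}\ }t_i\xrightarrow{\ \mathit{go}\ }s_{i+1},\qquad s_i\xrightarrow{\ \mathit{skip}\ }s_{i+1},\qquad t_i\xrightarrow{\ \mathit{skip}\ }s_{i+1},$$
and a loop at $s_{n+1}$. The action *go* at $t_i$ earns $2k_i$, and there are no other rewards. Every action at $s_i$ or $t_i$, for $i\le n$, has penalty $k_i$. We ask for reward at least $2W$ and penalty at most $2W$.

If $\sum_{i\in I}k_i=W$, allow only *go* at $s_i$ and $t_i$ for $i\in I$, and allow everything elsewhere. This deterministic multi-strategy guarantees reward $2W$, and both its penalties equal $2W$.

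Conversely, let $\theta$ be any solution, and write
$$p_i=\theta(s_i)(\{\mathit{go}\}),\qquad q_i=\theta(t_i)(\{\mathit{go}\}),\qquad e_i=\theta(s_i)(\{\mathit{skip}\}).$$
The strategy that skips whenever possible earns $\sum_i2k_ip_iq_i$. The strategy that goes whenever possible visits $t_i$ with probability $1-e_i$. So either penalty is at least
$$\sum_ik_i\big(p_i+e_i+(1-e_i)q_i\big)\ \ge\ \sum_ik_i(p_i+q_i).$$
Since $p+q-2pq=p(1-q)+q(1-p)\ge0$, we obtain
$$2W\le\sum_i2k_ip_iq_i\le\sum_ik_i(p_i+q_i)\le2W .$$
Equality forces $p_i=q_i\in\{0,1\}$ for every $i$, and $\sum_ik_ip_i=W$. ∎

**Theorem 3.9.** *For either type of penalty, permissive controller synthesis is in NP for deterministic multi-strategies and in PSPACE for randomised ones.*

*Proof.* By Theorem 3.7, we may guess sets $B_s,C_s$ and treat the $p_s\in(0,1)$ as real unknowns. In the deterministic case, require $B_s=C_s$ and fix $p_s=\frac12$. Let $U$ be the set of states reachable from $\bar s$ using the guessed actions and all environment actions. By Lemmas 3.3 and 3.5:

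- the reward is always at least $b$ iff there is a certificate $(x,\gamma)$ with $x_{\bar s}\ge b$;
- the reward is always at most $b$ iff there is a real $x\ge0$ with $H(x)\le x$ and $x_{\bar s}\le b$;
- the static penalty is at most $c$ iff $\sum_s\ell_s\le c$;
- the dynamic penalty is at most $c$ iff there is a real $z\ge0$, indexed by $U$, with $D(z)\le z$ on $U$ and $z_{\bar s}\le c$.

For the last item, $u=D(u)$ shows that $u$ is finite on $U$ if $u_{\bar s}$ is finite. Conversely, extend $z$ by $\infty$ outside $U$.

Each Bellman inequality is a conjunction over the pairs of actions in $B_s\times C_s$, or over $A(s)$ at an environment state. Escaping is a Boolean combination of comparisons. We thus obtain an existential sentence over the reals of polynomial size. Deciding it for each guess in turn takes polynomial space.

In the deterministic case the sentence is linear. After also guessing a true alternative in each disjunction, we can check it in polynomial time. ∎

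The proofs of Theorems 3.7 and 3.9 do not need rewards and penalties to use the same transitions. They therefore also cover reachability properties when dynamic penalties continue to accrue beyond the target.

## 4. MILP-Based Synthesis of Multi-Strategies

As in [7, Section 4], the property is now a lower bound $b$, and rewards are scaled so that the largest expected total reward from any state is below 1. We scale the penalties to be integers.

### 4.1. Deterministic Multi-Strategies with Static Penalties

The encoding of [7] has binary variables $y_{s,a},\alpha_s,\beta_{s,a,t}$ and real variables $x_s,\gamma_s\in[0,1]$, with $y_{s,a}=1$ at environment states. For all states $s$, actions $a\in A(s)$ and successors $t$ of $(s,a)$, it requires
$$\begin{aligned}
x_{\bar s}&\ge b, &&(1)\\
\textstyle\sum_a y_{s,a}&\ge1, &&(2)\\
x_s&\le Q_x(s,a)+1-y_{s,a}, &&(3)\\
x_s&\le\alpha_s, &&(4)\\
y_{s,a}&=1-\alpha_s+\textstyle\sum_t\beta_{s,a,t}, &&(5)\\
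\gamma_t&<\gamma_s+1-\beta_{s,a,t}+r(s,a). &&(6)
\end{aligned}$$
The objective is to minimise $\sum_{s,a}(1-y_{s,a})\psi(s,a)-x_{\bar s}$.

A solution *encodes* the deterministic multi-strategy that allows the actions with $y_{s,a}=1$. The sum in the objective is its static penalty. We write (5′) for (5) with "$\le$" in place of "$=$".

**Lemma 4.1.**

(a) *Every solution, with (5) or with (5′), encodes a sound multi-strategy and has $x\le v$.*

(b) *Every sound deterministic $\theta$ is encoded by a solution with (5′) in which $x=v$. Setting $y_{s,a}=1$ wherever $v_s=0$ turns this into a solution with (5).*

*Proof.* (a) Constraint (3) gives $x\le F(x)$. If $x_s>0$, then $\alpha_s=1$, so each allowed action has a successor $t$ with $\beta_{s,a,t}=1$. By (6), it has $r(s,a)>0$ or $\gamma_t<\gamma_s$. Hence $(x,\gamma)$ is a certificate, and Lemma 3.5(a) and (1) give the claim.

(b) Take $\gamma$ from Lemma 3.5(b), scaled so that its entries are smaller than 1 and than every positive reward. Put $\alpha_s=1$ exactly when $v_s>0$. For each such $s$ and each allowed $a$, set $\beta_{s,a,t}=1$ for one successor $t$: any successor if $r(s,a)>0$, and one with $\gamma_t<\gamma_s$ otherwise. Set all other $\beta$ to 0.

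Constraint (1) holds by soundness, and (3) holds since $v=F(v)$ and $v_s<1$. Constraints (2), (4), (5′) and (6) hold by construction, and so does (5) wherever $v_s>0$. Where $v_s=0$, setting $y_{s,a}=1$ gives (5), and (3) is trivial there. ∎

**Theorem 4.2.** *The program (1)–(6) is feasible iff a sound deterministic multi-strategy exists. In that case it has an optimal solution, and every optimal solution encodes a sound deterministic multi-strategy of least static penalty.*

*Proof.* The first claim is Lemma 4.1. Allowing more actions does not raise the static penalty. So every solution is matched or beaten by the one that part (b) builds from its multi-strategy. There are finitely many multi-strategies to consider, so the optimum is attained.

Let $p^*$ be the least penalty of a sound deterministic multi-strategy. By (b), the optimum is at most $p^*$. By (a), a solution with any other penalty has penalty at least $p^*+1$ and has $x_{\bar s}<1$. Its objective therefore exceeds $p^*$. ∎

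This is [7, Theorem 4.2], in which the penalty $p$ must be read as the optimal one. The scaling described there asks only that non-zero penalties be at least 1, which is not enough.

**Example 4.3.** Let $\bar s$ lead to two controller states, with probability $\frac12$ each. Both have two actions into a sink. One action has no penalty and earns $0.2$ in the first state and $0.8$ in the second. The other earns nothing and has penalty $1$ and $1.1$, respectively. For $b=0.1$, the least penalty is 1, with objective $0.9$. The program prefers penalty $1.1$, with objective $0.7$.

### 4.2. Deterministic Multi-Strategies with Dynamic Penalties

For dynamic penalties, [7] adds variables $z_s\ge0$ and minimises $z_{\bar s}$ subject to (1)–(6) and
$$z_s\ge\ell_s+\delta(s,a)\cdot z-K(1-y_{s,a}),\qquad \ell_s=\sum_{a'}(1-y_{s,a'})\psi(s,a'),\tag{7}$$
where $K$ is a large constant. However, (5) forces every action to be allowed where $\alpha_s=0$, and this can raise a dynamic penalty.

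**Example 4.4.** Let $\bar s$ lead to controller states $s$ and $t$, with probability $\frac12$ each. At $s$, the action *stay* loops and *move* leads to $t$. At $t$, the actions *good* and *bad* lead to a sink. The only reward is $\frac12$, for *good*, and the only penalty is 1, for *bad*. Let $b=\frac14$.

Soundness requires *bad* to be disallowed. The dynamic penalty is then $\frac12$ if *move* is disallowed too, and 1 otherwise. But if $y_{s,\mathit{move}}=0$, then (2) and (5) force $\alpha_s=\beta_{s,\mathit{stay},s}=1$, and (6) reads $\gamma_s<\gamma_s$. The program thus misses the optimum for every $K$, so [7, Theorem 4.3] fails as printed.

Using (5′) repairs this. Let $\eta$ be the least positive transition probability, let $\Lambda=\max_s\sum_a\psi(s,a)$, and put $K=(1+|S|\eta^{-|S|})\Lambda$.

**Theorem 4.5.** *With (5′) in place of (5), the program (1)–(7) is feasible iff some sound deterministic multi-strategy has finite dynamic penalty. Its optimum is then the least such penalty.*

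*Proof.* A solution encodes a sound multi-strategy by Lemma 4.1(a). Constraint (7) gives $D(z)\le z$, so its penalty is at most $z_{\bar s}$.

Conversely, let $\theta$ be sound and deterministic, with $u_{\bar s}<\infty$. Then $u$ is finite at every state reachable under $\theta$. Allow all actions in the other states. This changes nothing from $\bar s$ and makes $u$ finite everywhere, since those states now have $\ell_s=0$.

In the Markov chain of a selector attaining $u$, every recurrent state has $\ell_s=0$. From any state, a recurrent one is reached within $|S|$ steps with probability at least $\eta^{|S|}$. Hence $u_s\le|S|\eta^{-|S|}\Lambda$ for all $s$. It follows that $z=u$ satisfies (7): for allowed actions because $u=D(u)$, and for the others by the choice of $K$. Lemma 4.1(b) supplies the remaining variables. ∎

### 4.3. Approximating Randomised Multi-Strategies

Randomised multi-strategies are approximated in [7] by ones of *granularity* $M$, meaning that all probabilities are multiples of $1/M$. Theorem 3.7 contains [7, Theorem 4.4], and the other two theorems behind this approximation follow from it.

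**Corollary 4.6.** *Let $\theta$ be sound.*

(a) *There is a sound multi-strategy of no greater static penalty that uses at most two sets in each state, one contained in the other.*

(b) *For either type of penalty and any $\varepsilon>0$, some sound multi-strategy of some granularity $M$ has penalty at most that of $\theta$ plus $\varepsilon$. For static penalties, any positive integer $M\ge\sum_{s,a}\psi(s,a)/\varepsilon$ suffices.*

*Proof.* Take $\theta'$ from Theorem 3.7. For (a), replace each $C_s$ by $B_s\cup C_s$.

For (b), round each $p_s$ up to a multiple of $1/M$, which preserves soundness. The static penalty grows by at most $\sum_{s,a}\psi(s,a)/M$.

For dynamic penalties, we may assume that the penalty of $\theta'$ is finite. Under a fixed selector, neither the transition graph nor the set of states with $\ell_s>0$ depends on $p\in(0,1)^{S_\Diamond}$. The expected penalty is therefore identically zero or an entry of $(I-T_p)^{-1}\ell$, where $T_p$ is the transition matrix on the reachable transient states. It is thus continuous in $p$, and so is its maximum over the finitely many selectors. Any sufficiently large $M$ works. ∎

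## 5. Conclusions

We have reproved the complexity bounds for permissive controller synthesis and the exactness of its MILP encodings, with two corrections to the latter. Hardness follows from one Subset Sum instance. Everything else rests on a certificate that remains valid when a multi-strategy is modified in all states at once.

We have not revisited the square-root-sum reduction or the game transformation of [7]. The gap between NP and PSPACE for randomised multi-strategies is also left as it was.
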